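\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\field}{\boldsymbol{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\tr}{tr}

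\keywords{Automorphic loops, Akivis algebras, Lie triple systems, Lazard correspondence}
\subjclass[2020]{20N05, 17A40, 22A30}

\begin{document}
\title{Lie's Correspondence for Automorphic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We establish Lie's correspondence, with a closed Baker-Campbell-Hausdorff formula, for all automorphic formal loops in characteristic zero. We also prove a Lazard correspondence for nilpotent automorphic loops and determine which real tangent algebras come from global loops.
\end{abstract}
\maketitle

\section{Introduction}

A loop is a set $Q$ with a product and a unit $1$ in which all translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$ are bijective. The translations generate a group $\Mlt(Q)$, and the elements of the stabilizer $\Inn(Q)$ of $1$ are the inner mappings. Following Bruck and Paige \cite{BP56}, $Q$ is called \emph{automorphic} if its inner mappings are automorphisms. Groups and commutative Moufang loops are the classical examples; see \cite{KKPV16,Vo15} for the general theory.

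Every formal loop in characteristic zero is determined by its tangent Sabinin algebra \cite{MS87,MP10}, which has infinitely many operations. For a given variety of loops one would like to replace it by finitely many operations subject to finitely many identities. Grishkov and P\'erez-Izquierdo \cite{GP18} did this for \emph{commutative} automorphic formal loops. They showed that these are equivalent to the Lie triple systems in which all the maps $x\mapsto\{x,a,b\}$ are derivations, and they found the Baker-Campbell-Hausdorff formula.

Less is known without commutativity. Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV16} attached a Bruck loop to each uniquely $2$-divisible automorphic loop, and obtained a correspondence with certain Lie rings when that Bruck loop is an abelian group. Smooth loops whose left inner mappings are automorphisms have been studied by means of reductive spaces \cite{Ki75,NS02}.

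Here we treat the whole variety. An \emph{automorphic Akivis algebra} is a Lie algebra $(T,[\,,\,])$ with a trilinear product $\{\,,\,,\,\}$ such that, for all $a,b,c\in T$,
\begin{enumerate}
\item $\{a,a,b\}=0$,
\item $\{a,b,c\}+\{b,c,a\}+\{c,a,b\}=0$ (the \emph{cyclic identity}), and
\item the maps $x\mapsto[a,x]$ and $x\mapsto\{x,a,b\}$ are derivations of both products.
\end{enumerate}
On the tangent space of a loop, $[a,b]$ will be the commutator and $\{a,b,c\}$ will be $-(a,c,b)$, where $(\,,\,,\,)$ is the associator.

\begin{maintheorem}\label{thm:A}
Over a field of characteristic zero, taking tangent algebras is an equivalence from the category of automorphic formal loops to the category of automorphic Akivis algebras.
\end{maintheorem}

The case $[\,,\,]=0$ is the main theorem of \cite{GP18}, and the case $\{\,,\,,\,\}=0$ is Lie's correspondence for formal groups. The two Baker-Campbell-Hausdorff formulas also have a common generalization. Write $[x_1,\dots,x_m]_k$ for the left-normed product of $x_1,\dots,x_m$ formed with $k$ triple products followed by $m-1-2k$ brackets, and set it equal to $0$ if $2k>m-1$. For example, $[x_1,\dots,x_4]_1=[\{x_1,x_2,x_3\},x_4]$. Inside such a symbol, $a^i$ means $a$ repeated $i$ times.

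\begin{maintheorem}\label{thm:B}
In suitable coordinates, the product of every automorphic formal loop in characteristic zero is
\[
\BCH(a,b)=\log(e^ae^b)+\sum_{i,j,k\geq1}\beta_{ijk}\,[a,b,a^{i-1},b^{j-1}]_k .
\]
Here $\log(e^ae^b)$ is the classical series of the Lie algebra $(T,[\,,\,])$, and $\beta_{ijk}$ is the coefficient of $s^it^j\lambda^k$ in
\[
(s+t)\,\frac{\kappa\sinh\kappa(s-t)+\sinh\kappa s\,\sinh\kappa t}{2\kappa\sinh\kappa(s+t)},\qquad \kappa^2=\lambda+\tfrac14 .
\]
\end{maintheorem}

The same series applies to abstract loops, and in particular to finite ones. An algebra has \emph{length} at most $n$ if all products of more than $n$ elements vanish. The length of a loop is defined in Section~\ref{subsec:filt}; for a group it is the nilpotency class.

\begin{maintheorem}\label{thm:C}
Let $n\geq3$. The series $\BCH$ defines an isomorphism from the category of automorphic Akivis algebras of length at most $n$ over $\Z[1/n!]$ to the category of automorphic loops of length at most $n$ that are uniquely $p$-divisible for all primes $p\leq n$.
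\end{maintheorem}

For $p\geq 5$ this covers the automorphic loops of $p$-power order and length less than $p$, among them all those of central nilpotency class less than $p/2$. The bound on the length is sharp.

Finally we consider \emph{Lie loops}, that is, connected smooth manifolds with a smooth product and smooth divisions. The global form of Lie's third theorem is false for automorphic loops, and we find the exact obstruction. For $a\in T$ let
\begin{equation}\label{eq:phi}
\begin{gathered}
D_a(x):=\tfrac12[a,x],\qquad N_a(x):=\{x,a,a\},\qquad K_a:=D_a^2+N_a,\\
\phi(a):=\sum_{m\geq0}\Big(\frac{K_a^m}{(2m)!}+\frac{K_a^mD_a}{(2m+1)!}\Big).
\end{gathered}
\end{equation}

\begin{maintheorem}\label{thm:D}
Every finite-dimensional real automorphic Akivis algebra $T$ is the tangent algebra of a local analytic automorphic loop. It is the tangent algebra of an automorphic Lie loop if and only if $\phi(a)$ is invertible for all $a\in T$. The algebras with this property form a category equivalent to that of simply connected automorphic Lie loops.
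\end{maintheorem}

Two ideas are taken from the commutative case. One is to write the product as a Bruck product twisted by automorphisms \cite{JKV11,GP18}. The other is to reduce to two generators and find coefficients in a two-dimensional example \cite{GP18}. The main new points are the identities that link the two products (Lemma~\ref{lem:mixed}), the operator $\phi$, and a uniqueness argument that does not use Hopf algebras.

Section~\ref{sec:loops} derives the axioms and shows that the tangent functor is fully faithful. Section~\ref{sec:alg} studies the algebras, and Section~\ref{sec:int} integrates them, which proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections~\ref{sec:bch}, \ref{sec:lazard} and \ref{sec:global}.

\subsection{Notation}
The field $\field$ has characteristic zero, and vector spaces may be infinite-dimensional unless otherwise stated. Maps act on the left. A \emph{derivation} or \emph{automorphism} of $T$ respects both products. We put
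\[
\rho_{a,b}(x):=\{x,a,b\},\qquad \delta_{a,b}(x):=\{a,b,x\},
\]
\[
T':=[T,T],\qquad A:=\{T,T,T\},\qquad I:=T'+A .
\]
The map $\delta_{a,b}=\rho_{b,a}-\rho_{a,b}$ is a derivation, so $(T,\{\,,\,,\,\})$ is a Lie triple system. Thus fixing all arguments but one in either product gives a derivation. The submodules $T'$, $A$ and $I$ are stable under derivations, and hence are ideals.

\section{Automorphic formal loops}\label{sec:loops}

\subsection{Formal loops and their points}
A \emph{formal map} between vector spaces is a formal sum of homogeneous polynomial maps of positive degrees. A \emph{formal loop} $Q$ on a vector space $T$ is a formal map $T\times T\to T$, written $xy$, with $x0=x=0x$. Its divisions are formal maps that can be computed degree by degree. Homomorphisms are formal maps that respect the product, and $Q$ is \emph{automorphic} if the identities defining automorphic loops hold as identities of formal maps. These are the notions of \cite{MP10,GP18}, written with power series.

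If $\n$ is a nilpotent commutative associative $\field$-algebra, substitution makes $Q(\n):=\n\otimes T$ an ordinary loop. An identity holds in $Q$ if and only if it holds in every $Q(\n)$.

The lowest term of $xy-yx$ is a bilinear map $[x,y]$, and the lowest term of $(xy)z-x(yz)$ is a trilinear map $(x,y,z)$. The \emph{tangent algebra} of $Q$ is $T$ with the products $[a,b]$ and $\{a,b,c\}:=-(a,c,b)$. The linear part of a homomorphism respects these products.

\subsection{Filtrations of automorphic loops}\label{subsec:filt}
In an ordinary loop $Q$ let
\[
[x,y]_Q:=(yx)\backslash(xy),\qquad (x,y,z)_Q:=(x(yz))\backslash((xy)z).
\]
A \emph{filtration} is a chain $Q=Q_1\supseteq Q_2\supseteq\cdots$ of normal subloops with
\[
[Q_i,Q_j]_Q\subseteq Q_{i+j}\quad\text{and}\quad(Q_i,Q_j,Q_k)_Q\subseteq Q_{i+j+k}.
\]
Each $Q_m/Q_{m+1}$ is then central in $Q/Q_{m+1}$, and we write $\gr Q:=\bigoplus_m Q_m/Q_{m+1}$ additively. We say that $Q$ has \emph{length} at most $n$ if it has a filtration with $Q_{n+1}=1$.

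For arbitrary loops one must also control the so-called associator deviations to obtain a graded algebra \cite{Mo06}. The next two results show that this is unnecessary for automorphic loops.

\begin{lemma}\label{lem:M}
Let $U,V$ be normal subloops of an automorphic loop $Q$. Assume that every commutator or associator with one argument in $U$ and another in $V$ is trivial. Then $\Mlt(Q)$ has a normal subgroup $M$ that contains $R_u$ for all $u\in U$, and such that any element of $M$ fixing a point $x$ fixes $xV$ pointwise.
\end{lemma}

\begin{proof}
Let $C$ be the normal subgroup of $\Inn(Q)$ formed by the maps that act trivially on $V$ and on $Q/U$. For $u\in U$ and $x\in Q$ it contains $L_{xu}^{-1}L_xL_u$, $L_{ux}^{-1}L_uL_x$ and $L_u^{-1}R_u$. Also $\theta L_x\theta^{-1}=L_{\theta(x)}$ for $\theta\in\Inn(Q)$. Hence $M:=L_UC$ is a subgroup, it contains $R_U$, and it is normalized by $\Inn(Q)$. Moreover $ML_x\subseteq L_{xU}C=L_xM$. As $\Mlt(Q)=L_Q\Inn(Q)$, the subgroup $M$ is normal. If $\mu\in M$ fixes $x$, then $L_x^{-1}\mu L_x\in M$ fixes $1$, so it lies in $C$ and fixes $V$ pointwise.
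\end{proof}

\begin{proposition}\label{prop:gr}
For any filtration of an automorphic loop $Q$, the operations $[x,y]_Q$ and $(x,z,y)_Q^{-1}$ induce on $\gr Q$ the structure of an automorphic Akivis algebra over $\Z$.
\end{proposition}

\begin{proof}
Let $\omega(x)$ be a commutator or an associator regarded as a function of one argument. The other arguments are fixed in terms of the filtration whose indices add up to $d$. Then $\omega(x)=\alpha(x)\backslash\beta(x)$ with $\alpha,\beta\in\Mlt(Q)$ and $\alpha(1)=\beta(1)$, so $\theta:=\alpha^{-1}\beta$ is an automorphism. For $u\in Q_j$ the element $\omega(u)$ is central modulo $Q_{j+d+1}$, whence
\begin{equation}\label{eq:theta}
\theta(u)\equiv u\,\omega(u)\pmod{Q_{j+d+1}}.
\end{equation}
We claim that
\begin{equation}\label{eq:add}
\omega(xu)\equiv\omega(x)\,\omega(u)\pmod{Q_{j+d+1}}\qquad(x\in Q,\ u\in Q_j).
\end{equation}
We may assume $Q_{j+d+1}=1$, so that Lemma~\ref{lem:M} applies to $U=Q_{d+1}$ and $V=Q_j$. Write $\theta(x)=xv$ with $v\in U$. Then
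\[
\theta(xu)=((xv)u)\,\omega(u)=((xu)v)\,\omega(u),
\]
and so $\beta(xu)=\alpha R_v(xu)\,\omega(u)$. The element $\alpha^{-1}R_{\omega(x)}^{-1}\alpha R_v$ of $M$ fixes $x$, and therefore fixes $xu$. That is, $\alpha R_v(xu)=\alpha(xu)\,\omega(x)$. This proves (\ref{eq:add}).

By (\ref{eq:add}) the induced operations are well defined and multiadditive. Let $x\in Q_i$, $y\in Q_j$, $z\in Q_k$ and $m=i+j+k$. Apply (\ref{eq:theta}) to both sides of $\theta((x,y,z)_Q)=(\theta x,\theta y,\theta z)_Q$, and expand the right side by (\ref{eq:add}) in each argument. Modulo $Q_{m+d+1}$ we obtain
\[
\omega((x,y,z)_Q)\equiv(\omega(x),y,z)_Q\,(x,\omega(y),z)_Q\,(x,y,\omega(z))_Q .
\]
The same argument applies to commutators, so $\omega$ induces a derivation. This is axiom (3). The bracket is clearly alternating, so it is a Lie bracket.

Now let $\tau=R_x^{-1}L_x$, $y'=\tau(y)$ and $z'=\tau(z)$. Then $xy=y'x$, $xz=z'x$ and $x(yz)=(y'z')x$. Modulo $Q_{m+1}$,
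\begin{align*}
x(yz)\cdot(x,y,z)_Q&=(y'x)z=y'(z'x)\cdot(y',x,z)_Q,\\
x(yz)&=y'(z'x)\cdot(y',z',x)_Q .
\end{align*}
Since $y',z'$ have the same classes in $\gr Q$ as $y,z$, the induced associator satisfies $(x,y,z)+(y,z,x)=(y,x,z)$. Putting $y=x$ gives $(x,z,x)=0$, which is axiom (1). Then $(y,x,z)=-(z,x,y)$, and axiom (2) follows.
\end{proof}

\subsection{Tangent algebras of automorphic formal loops}

\begin{corollary}\label{cor:tangent}
The tangent algebra of an automorphic formal loop $Q$ is an automorphic Akivis algebra.
\end{corollary}

\begin{proof}
Let $\n=\varepsilon\field[\varepsilon]/(\varepsilon^6)$ and filter $Q(\n)$ by the powers of $\varepsilon$. The graded algebra is $\n\otimes T$, and the axioms have degree at most $5$.
\end{proof}

For any formal loop there is a formal map $\psi$, with linear part the identity, such that $\psi(xx)=2\psi(x)$. Indeed, in degree $m\geq2$ this equation expresses $(2^m-2)\psi_m$ in terms of lower components. After this change of coordinates we have $xx=2x$, and we call such coordinates \emph{canonical}.

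A formal map that commutes with $x\mapsto2x$ is linear. So in canonical coordinates all homomorphisms are linear. For the same reason the inner mappings of an automorphic formal loop are linear in their argument.

\begin{theorem}\label{thm:rigid}
Let $Q,\widetilde Q$ be automorphic formal loops in canonical coordinates. The homomorphisms $Q\to\widetilde Q$ are exactly the homomorphisms $f\colon T\to\widetilde T$ of their tangent algebras.
\end{theorem}

\begin{proof}
We must show that $f(xy)=f(x)f(y)$ for every such $f$. Otherwise, let $c(x,y)$ be the lowest nonzero homogeneous component of $f(xy)-f(x)f(y)$, of degree $m\geq2$. Put
\[
\partial c(x,y,z):=c(x,y)+c(x+y,z)-c(y,z)-c(x,y+z).
\]
The equation $x(y\,\theta_{x,y}(z))=(xy)z$ defines an inner mapping $\theta_{x,y}$ of $Q$, and likewise one, $\tilde\theta$, of $\widetilde Q$. Apply $f$ to this equation and compare it with the equation in $\widetilde Q$. It follows that $f(\theta_{x,y}(z))-\tilde\theta_{fx,fy}(fz)$ vanishes in degrees less than $m$ and has component $\partial c$ in degree $m$. So $\partial c$ is linear in $z$.

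The inner mappings defined by $x(\theta(y)z)=(xy)z$ and by $\theta(x)(yz)=(xy)z$ show in the same way that $\partial c$ is linear in $y$ and in $x$. Therefore $\partial c=0$ if $m\neq3$. If $m=3$, then $\partial c=f((x,y,z))-(fx,fy,fz)=0$ as well.

Similarly, the inner mapping defined by $\theta(y)x=xy$ shows that $c(x,y)-c(y,x)$ is linear in $y$, and hence bilinear. It vanishes if $m\neq2$, and it equals $f[x,y]-[fx,fy]=0$ if $m=2$.

Thus $(x,u)+(y,v):=(x+y,u+v+c(x,y))$ makes $T\times\widetilde T$ an abelian group. Since $c(x,x)=0$, doubling in this group is $(x,u)\mapsto(2x,2u)$. Doubling is additive, so $2c(x,y)=c(2x,2y)=2^mc(x,y)$. Hence $c=0$, a contradiction.
\end{proof}

\section{Automorphic Akivis algebras}\label{sec:alg}

In this section $T$ is an automorphic Akivis algebra over a commutative ring in which $6$ is invertible. The first lemma is \cite[Lemma~3.2]{GP18}. We include a proof since we need it over rings.

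\begin{lemma}\label{lem:skew}
Let $a\in T$.
\begin{enumerate}
\item $\{x,a,\{y,a,z\}\}$ is alternating in $x,y,z$.
\item A triple product with two arguments in $N_a(T)$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\rho_{a,z},\rho_{a,y}]=\rho_{a,\{y,a,z\}}$, so the expression in (1) is skew in $y,z$. The cyclic identity then gives $\{x,a,\{y,z,a\}\}=2\{x,a,\{y,a,z\}\}$. For $u=\{x,a,\{y,x,a\}\}$ and $v=\{x,a,\{y,a,x\}\}$ this says $u=2v$, and exchanging $x$ with $a$ gives $v=2u$. So $v=0$, which proves (1).

By (1), $\delta_{x,a}N_a=0$ for all $x$. Therefore $\delta_{N_ax,y}=[\delta_{x,a},\delta_{a,y}]-\delta_{a,\{x,a,y\}}$ also kills $N_a(T)$. The other positions in (2) follow from axioms (1) and (2).
\end{proof}

\begin{lemma}\label{lem:mixed}
The following hold in $T$.
\begin{enumerate}
\item $\{T,T,T'\}=0$.
\item $\{[a,b],c,d\}=[\{a,b,c\},d]$, and this element is symmetric in $c,d$.
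\item A triple product with one argument in $T'$ and another in $I$ vanishes.
\item $[A,I]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(a,b,c,d):=[\{a,b,c\},d]$. As $\rho_{b,c}$ is a derivation,
\begin{equation}\label{eq:E}
\{[d,a],b,c\}=E(d,b,c,a)-E(a,b,c,d).
\end{equation}
There are similar formulas for $\{a,[d,b],c\}$ and $\{a,b,[d,c]\}$. The sum of these three elements is $[d,\{a,b,c\}]$, so
\[
2E(a,b,c,d)=E(d,b,c,a)+E(a,d,c,b)+E(a,b,d,c).
\]
Put $S(a,b,c,d):=E(a,b,c,d)-E(a,b,d,c)=\{a,b,[c,d]\}$. Skew-symmetrize the last display in $c,d$, using
\[
\{d,b,c\}-\{c,b,d\}=-\{c,d,b\},\qquad\{a,d,c\}-\{a,c,d\}=\{c,d,a\}.
\]
The result is $3S(a,b,c,d)=S(c,d,a,b)$. Applying this twice gives $8S=0$. This proves (1) and the symmetry in (2). By (\ref{eq:E}) and that symmetry,
\[
\{[a,b],c,d\}=[\{a,c,b\}-\{b,c,a\},d]=[\{a,b,c\},d].
\]

Let $w\in T'$. By (2), $\{w,x,y\}$ is symmetric in $x,y$. In view of (1), statement (3) reduces to the vanishing of $G(c,x,y,z):=\{w,c,\{x,y,z\}\}$. This map is skew in $x,y$. By (1), $\delta_{x,y}$ kills both $w$ and $\{w,c,z\}\in T'$, so $G$ is skew in $c,z$. By Lemma~\ref{lem:skew}(1),
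\[
G(c,x,c,z)=-\{x,c,\{w,c,z\}\}=0,
\]
so $G$ is skew in $c,y$. Hence $G$ is alternating, and the cyclic identity gives $3G=0$. Finally, (4) follows from (2) and (3).
\end{proof}

\begin{proposition}\label{prop:der}
The operators $N_a$ and $D_a$ commute, and $N_a^iD_a^j$ is a derivation for all $i\geq1$ and $j\geq0$.
\end{proposition}

\begin{proof}
Since $D_a(a)=0$, we have $[D_a,\rho_{a,a}]=0$. The composite of two derivations $P_1,P_2$ is a derivation if every product with one argument in $P_1(T)$ and another in $P_2(T)$ vanishes. Take $P_1=N_a^iD_a^j$, whose image lies in $N_a(T)\subseteq A$, and take $P_2=N_a$ or $D_a$. The condition holds by Lemma~\ref{lem:skew}(2) and Lemma~\ref{lem:mixed}(3,4), so the result follows by induction.
\end{proof}

The \emph{standard embedding} of a Lie triple system $S$ is the Lie algebra $\delta_{S,S}\oplus S$ with $[x,y]=\delta_{x,y}$ and $[\delta,x]=\delta(x)$. If $V$ generates $S$, then left-normed Lie monomials in $V$ span this Lie algebra. So left-normed triple monomials span $S$, and $\delta_{S,S}=\delta_{S,V}$.

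\begin{lemma}\label{lem:left}
Every monomial in $T$ is a linear combination of left-normed monomials $[x_1,\dots,x_m]_k$ in the same letters and with the same number $k$ of triple products.
\end{lemma}

\begin{proof}
For monomials involving only one of the two products this is the standard fact just recalled. Consider a monomial involving both. If two arguments of its outermost product have degree at least $2$, it vanishes by Lemma~\ref{lem:mixed}(3,4). Otherwise, skew-symmetry and the cyclic identity move the composite argument to the first place, and we use induction. Lemma~\ref{lem:mixed}(2) then moves the triple products in front of the brackets.
\end{proof}

\subsection{$2$-generated algebras}
The following extends the description of $2$-generated triple systems in \cite[Section~3.1]{GP18}.

\begin{proposition}\label{prop:two}
Let $T$ be generated by $a,b$. A monomial of degree $i$ in $a$ and $j$ in $b$ with $k\geq1$ triple products is a scalar multiple of $[a,b,a^{i-1},b^{j-1}]_k$. It is zero if $ij=0$.
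\end{proposition}

\begin{proof}
Let $V$ be the span of $a,b$, and let $S$ be the triple subsystem generated by $V$. By Lemma~\ref{lem:skew}(1), $\{x,a,\{b,a,z\}\}$ and $\{x,b,\{a,b,z\}\}$ vanish for $z\in V$. So $\delta_{S,S}=\delta_{S,V}$ kills $\{V,V,V\}$. The common kernel of $\delta_{S,S}$ in $S$ is stable under the derivations of $S$. It therefore contains all left-normed triple monomials of degree at least $3$, that is, it contains $\{S,S,S\}$. Since $T=S+T'$, Lemma~\ref{lem:mixed} now gives $\{T,T,I\}=0$.

Consequently $\{\{u,v,z\},x,y\}$ is symmetric in $x,y$, by the cyclic identity. It is also symmetric in $z,x$, as one sees by expanding $\delta_{u,v}\{z,x,y\}=0$. Next, $[\{u,v,z\},x]$ is symmetric in $z,x$ by Lemma~\ref{lem:mixed}(2). For $w\in A$, the element $[[w,x],y]$ is symmetric in $x,y$ by Lemma~\ref{lem:mixed}(4). Together these show that $[x_1,\dots,x_m]_k$ is symmetric in $x_3,\dots,x_m$ when $k\geq1$. It is skew in $x_1,x_2$, so Lemma~\ref{lem:left} finishes the proof.
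\end{proof}

\subsection{Finite-dimensional algebras}
The solvability in the next lemma is essentially \cite[Proposition~3.1]{GP18}.

\begin{lemma}\label{lem:trace}
Let $T$ be finite-dimensional over $\field$. The standard embedding $\fl$ of $(T,\{\,,\,,\,\})$ is solvable, and $\tr\delta_{a,b}=0$ for all $a,b$. The polynomials $a\mapsto\tr D_a$ and $a\mapsto\tr(N_a^iD_a^j)$, $i\geq1$, are constant on the cosets of $I$.
\end{lemma}

\begin{proof}
Derivations of $T$ extend to $\fl$ and are skew for its Killing form $(\,|\,)$. Using $\rho_{a,b}$ and $\delta_{x,a}$ we see that $(\{x,a,b\}|y)$ is alternating, so it is zero by the cyclic identity. Hence $(A|T)=0$ and $(\delta_{T,T}|\delta_{T,T})=0$. Also $(\delta_{T,T}|T)=0$. So $([\fl,\fl]|\fl)=0$, and $\fl$ is solvable by Cartan's criterion.

By Lie's theorem, $\ad\fl$ is triangular over the algebraic closure, and $\ad[\fl,\fl]$ is strictly triangular. In particular $\delta_{a,b}$ is nilpotent. If $u\in T'$, then $\{T,u,u\}=0$, so $\ad_\fl u$ is nilpotent. Thus $\ad_\fl u$ is strictly triangular for every $u\in I$.

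For $u\in I$ the operator $D_u$ is a sum of commutators, because $D_{\theta x}=[\theta,D_x]$ for each derivation $\theta$. So $\tr D_u=0$. The derivative of $\tr(N_a^iD_a^j)$ in the direction $u$ is
\[
i\tr\big((\rho_{u,a}+\rho_{a,u})N_a^{i-1}D_a^j\big)+j\tr\big(D_uN_a^iD_a^{j-1}\big).
\]
For $j\geq1$ both operators vanish by Lemma~\ref{lem:mixed}(3,4). For $j=0$ the first one is nilpotent, since $\rho_{x,y}$ is the restriction of $\ad_\fl y\,\ad_\fl x$ to $T$.
\end{proof}

\section{Formal integration of automorphic Akivis algebras}\label{sec:int}

Fix $n\geq3$ and $\Lambda:=\Z[1/n!]$. Let $T$ be an automorphic Akivis algebra over $\Lambda$ of length at most $n$, and let $T_m$ be the span of the products of at least $m$ elements. We construct a loop on $T$ whose left and right translations lie in one group.

We use the following classical fact \cite{La54}, \cite[Chapter~10]{Kh98}. The terms of degree at most $n$ in $\log(e^xe^y)$ are Lie polynomials over $\Lambda$, and they turn any Lie $\Lambda$-algebra of class at most $n$ into a group.

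\subsection{The group $G$ and the Bruck product}
Let $\h$ be the Lie algebra of those derivations that map each $T_m$ into $T_{m+1}$. On $\g:=\h\oplus T$ extend the bracket of $\h$ by
\begin{equation}\label{eq:g}
[\theta,a]_\g:=\theta(a),\qquad[a,b]_\g:=\delta_{a,b}+[D_a,D_b]\qquad(\theta\in\h,\ a,b\in T).
\end{equation}
The Jacobi identity holds because $\h$ consists of derivations and
\[
\langle a,b,c\rangle:=[[a,b]_\g,c]_\g=\{a,b,c\}+\tfrac14[[a,b],c]
\]
satisfies the cyclic identity. Note that $K_a(x)=\langle x,a,a\rangle$. A bracket of $m$ elements of $\g$ has its $T$-component in $T_m$, and its $\h$-component maps $T$ into $T_{m+1}$. So $\g$ has class at most $n$.

Let $G:=\exp\g$ and $H:=\exp\h$. The involution $\sigma$ of $\g$ that is $1$ on $\h$ and $-1$ on $T$ is an automorphism of $G$ with fixed group $H$. Every $g\in G$ factors uniquely as $e^xh$ with $x\in T$ and $h\in H$, where $e^{2x}=g\sigma(g)^{-1}$. Thus $G$ acts on $T\cong G/H$, and $H$ is the stabilizer of $0$.

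An element $e^\theta\in H$ acts as the exponential of the derivation $\theta$, which is an automorphism of $T$. An element $e^x$ with $x\in T$ acts by
\[
y\mapsto x\circ y:=\tfrac12\log(e^xe^{2y}e^x).
\]
This is Glauberman's Bruck product \cite{Gl64}. It is a universal series in the triple product $\langle\,,\,,\,\rangle$, beginning with
\begin{equation}\label{eq:bruck}
x\circ y=x+y-\tfrac16\langle y,x,x\rangle+\tfrac13\langle x,y,y\rangle+\cdots.
\end{equation}
So it can be computed in any Lie algebra that contains $(T,\langle\,,\,,\,\rangle)$ as a triple subsystem.

\subsection{The automorphisms $\phi(a)$}
Give $D_a$ weight $1$ and $N_a$ weight $2$. The terms of weight at least $n$ in the series $\phi(a)$ of (\ref{eq:phi}) and in $\log\phi(a)$ vanish on $T$. The other terms have coefficients in $\Lambda$.

\begin{lemma}\label{lem:phi}
The operator $\log\phi(a)$ belongs to $\h$. So $\phi(a)$ may be regarded as an element of $H$.
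\end{lemma}

\begin{proof}
It is a series in the commuting operators $D_a,N_a$. Setting $N_a=0$ turns $\phi(a)$ into $e^{D_a}$. Hence $\log\phi(a)-D_a$ is a combination of the operators $N_a^iD_a^j$ with $i\geq1$, and Proposition~\ref{prop:der} applies.
\end{proof}

\subsection{The exchange identity}
Let $\kappa^2=\lambda+\frac14$ and
\begin{equation}\label{eq:B}
p(s):=\cosh\kappa s-\frac{\sinh\kappa s}{2\kappa},\qquad
B:=t-(s+t)\,\frac{p(s)\sinh\kappa t}{\sinh\kappa(s+t)} .
\end{equation}
Both are power series in $s,t$ with coefficients in $\Q[\lambda]$.

\begin{proposition}\label{prop:exchange}
For all $a,b\in T$,
\[
a\circ\phi(a)b=b\circ\phi(-b)a=\log(e^ae^b)+\sum_{i,j,k\geq1}\beta_{ijk}[a,b,a^{i-1},b^{j-1}]_k,
\]
where $\beta_{ijk}$ is the coefficient of $s^it^j\lambda^k$ in $B$, and $\log(e^ae^b)$ is computed with the bracket of $T$.
\end{proposition}

\begin{proof}
The free automorphic Akivis $\Lambda$-algebra on $a,b$ is graded by the degrees in $a$ and $b$ and by the number $k$ of triple products. Its component with $k=0$ is the free Lie algebra, which is torsion-free. By Proposition~\ref{prop:two}, up to degree $n$ each of the first two expressions is a Lie polynomial plus a $\Lambda$-linear combination of the $[a,b,a^{i-1},b^{j-1}]_k$ with $k\geq1$. We find the two parts by specialization.

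First take a free Lie algebra over $\Q$ with $\{\,,\,,\,\}=0$. Then $\phi(x)=e^{\ad x/2}$. The map $x\mapsto x/2$ embeds $\langle\,,\,,\,\rangle$ in this Lie algebra, so $x\circ y=\log(e^{x/2}e^ye^{x/2})$. Both expressions are therefore equal to $\log(e^ae^b)$.

Next take the algebra $T_\lambda$ with basis $e,f$ and products
\begin{equation}\label{eq:test}
[f,e]=f,\qquad\{x,y,z\}=\lambda[[x,y],z].
\end{equation}
It satisfies the axioms because its derived Lie algebra is abelian. Let $a=se+\xi f$ and $b=te+\eta f$, with indeterminate coefficients, and put $\Delta:=\xi t-\eta s$. For $2k\leq i+j-1$,
\[
[a,b,a^{i-1},b^{j-1}]_k=\lambda^ks^{i-1}t^{j-1}\Delta f .
\]
Lie polynomials do not involve $\lambda$. So it is enough to show that both expressions equal $a+b+\frac{\Delta}{st}Bf$.

Here $\langle x,y,z\rangle=\kappa^2[[x,y],z]$, and this triple system embeds in the $2\times2$ matrices by
\[
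se+\xi f\mapsto\begin{pmatrix}\kappa s/2&\xi\\0&-\kappa s/2\end{pmatrix}.
\]
Let $q(s):=\sinh(\kappa s)/(\kappa s)$. The upper right entry of $e^ae^{2b}e^a$ is linear in $(\xi,\eta)$, and the coefficient of $\eta$ is $2q(t)$. The upper right entry of $\exp2((s+t)e+\zeta f)$ is $2\zeta q(s+t)$. Therefore
\[
a\circ(b+\nu f)=a\circ b+\nu\,\frac{q(t)}{q(s+t)}f
\]
for every scalar $\nu$. Now $b=\frac ts a-\frac\Delta sf$, while $\phi(a)a=a$ and $\phi(a)f=p(s)f$. Also $a\circ\frac tsa=a+\frac tsa$. Hence
\[
a\circ\phi(a)b=a+\frac tsa-\frac\Delta s\,\frac{p(s)q(t)}{q(s+t)}f=a+b+\frac{\Delta}{st}Bf .
\]
Since $\phi(-b)f=p(-t)f$, the same computation gives
\[
b\circ\phi(-b)a=a+b-\frac{\Delta}{st}\Big(s-(s+t)\frac{p(-t)\sinh\kappa s}{\sinh\kappa(s+t)}\Big)f .
\]
These agree because $p(s)\sinh\kappa t+p(-t)\sinh\kappa s=\sinh\kappa(s+t)$.
\end{proof}

\subsection{The loop $\exp T$}
Let $\exp T$ be the set $T$ with the product $xy:=x\circ\phi(x)y$.

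\begin{theorem}\label{thm:int}
$\exp T$ is an automorphic loop with unit $0$, in which $x^m=mx$ for $m\in\Z$. The ideals $T_m$ form a filtration of it, and $\gr(\exp T)$ is the graded algebra $\bigoplus_m T_m/T_{m+1}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phi} and Proposition~\ref{prop:exchange}, $L_x$ and $R_y$ are the actions of the elements $e^x\phi(x)$ and $e^y\phi(-y)$ of $G$. So they are bijective. An inner mapping is the action of an element of $G$ that fixes $0$, that is, of an element of $H$. It is thus an automorphism of the algebra $T$. The product is a polynomial in the operations of $T$, so the inner mapping preserves it. The statements about the unit and the powers follow from Proposition~\ref{prop:exchange}.

The construction is functorial, so ideals are normal subloops. Computing in a free algebra of length $n$ shows that the loop commutator and associator are polynomials in which every monomial involves all the variables. By (\ref{eq:phi}) and (\ref{eq:bruck}),
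\[
xy=x+y+\tfrac12[x,y]+\tfrac13\big(\langle y,x,x\rangle+\langle x,y,y\rangle\big)+\cdots.
\]
So the commutator has lowest term $[x,y]$. The classical series contributes nothing to the associator in degree $3$, so the lowest term of the associator is
\[
\tfrac13\big(\{z,x,y\}+\{z,y,x\}-\{x,y,z\}-\{x,z,y\}\big)=-\{x,z,y\}.
\]
The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The tangent functor is well defined by Corollary~\ref{cor:tangent} and fully faithful by Theorem~\ref{thm:rigid}. Given an automorphic Akivis algebra $T$ over $\field$, the series $x\circ\phi(x)y$ defines a formal loop $Q$ on $T$. Each $\n\otimes T$ has finite length, so $Q(\n)=\exp(\n\otimes T)$ is automorphic by Theorem~\ref{thm:int}. The lowest terms computed in that proof show that the tangent algebra of $Q$ is $T$.
\end{proof}

If the bracket is zero, then $\phi(-b)=\phi(b)$, and Proposition~\ref{prop:exchange} says that the loop is commutative. This recovers the correspondence of \cite{GP18}.

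Whether every finite simple automorphic loop is a group is a well-known question \cite{KKPV16}. Its analogue in Lie theory has a positive answer.

\begin{corollary}
Let $Q$ be an automorphic formal loop over $\field$ whose tangent algebra $T$ is finite-dimensional and satisfies $T=I$; for instance, $T$ may be simple. Then $Q$ is a formal group.
\end{corollary}

\begin{proof}
The triple system $S=T/T'$ satisfies $S=\{S,S,S\}$, so its standard embedding is perfect. It is also solvable by Lemma~\ref{lem:trace}, so $T=T'$. By Lemma~\ref{lem:mixed}(1) the triple product vanishes, and the product of $Q$ in canonical coordinates is $\log(e^ae^b)$.
\end{proof}

\section{A Baker-Campbell-Hausdorff formula for automorphic loops}\label{sec:bch}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:rigid}, in canonical coordinates the product of an automorphic formal loop is the series of Proposition~\ref{prop:exchange}. Substituting
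\[
2\cosh\kappa s\,\sinh\kappa t=\sinh\kappa(s+t)-\sinh\kappa(s-t)
\]
in (\ref{eq:B}) gives
\[
B=\frac{t-s}{2}+(s+t)\,\frac{\kappa\sinh\kappa(s-t)+\sinh\kappa s\,\sinh\kappa t}{2\kappa\sinh\kappa(s+t)} .
\]
The first summand does not affect the coefficients with $k\geq1$.
\end{proof}

\begin{remark}
Up to terms of degree at least $5$,
\[
\BCH(a,b)=\log(e^ae^b)+\tfrac13\{a,b,b\}-\tfrac13\{a,b,a\}-\tfrac16[\{a,b,a\},b]+\cdots.
\]
When the bracket is zero, only the terms with $2k=i+j-1$ survive. For $i,j\geq 1$ their coefficients are those of
\[
\frac{(s+t)\sinh(s-t)}{2\sinh(s+t)}=\frac{(e^{2s}-e^{2t})(s+t)}{2(e^{2(s+t)}-1)},
\]
which is the generating function found in \cite{GP18}. When $\langle\,,\,,\,\rangle=0$ the product is $a+b+\frac12[a,b]$. Up to a rescaling of the bracket, this is the construction of \cite[Section~5]{KKPV16}.
\end{remark}

\section{Nilpotent automorphic loops}\label{sec:lazard}

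We now invert the functor $\exp$ of Section~\ref{sec:int}. As in the case of groups \cite{La54,Kh98}, the method is to compare free objects. For nilpotent Sabinin algebras in characteristic zero, integration was studied in \cite{MPS14}.

A loop has a smallest filtration, the intersection of all its filtrations. For this filtration, $\gr Q$ is generated by $Q/Q_2$. Indeed, let $m\geq2$. Replace $Q_m$ by the subloop generated by $Q_{m+1}$ and the commutators and associators whose arguments have indices adding up to $m$. This subloop is normal because $Q_m/Q_{m+1}$ is central. The new chain is again a filtration, so by minimality nothing has changed.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Automorphic loops are power-associative \cite{BP56}. Add the $p$th roots, for primes $p\leq n$, as unary operations. The loops in the statement then form a variety $\mathcal V$, since filtrations pass to subloops, products and quotients. By Theorem~\ref{thm:int}, $\exp$ takes values in $\mathcal V$.

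Let $P$ be the free loop of $\mathcal V$ on a set $X$, with its smallest filtration. The group $P/P_2$ is $p$-divisible for $p\leq n$ and generates $\gr P$. So each $P_m/P_{m+1}$ is $p$-divisible. Suppose that $P/P_{m+1}$ is uniquely $p$-divisible, as it is for $m=n$. Then its central subloop $P_m/P_{m+1}$ has no $p$-torsion. The quotient $P/P_m$ is again uniquely $p$-divisible: if $x^p=y^pz^p$ in $P/P_{m+1}$ with $z\in P_m/P_{m+1}$, then $x=yz$.

By descending induction and Proposition~\ref{prop:gr}, $\gr P$ is an automorphic Akivis algebra over $\Lambda$ of length at most $n$. It is generated by $X$, because the preimage in $P$ of the $\Lambda$-span of $X$ in $P/P_2$ is a subloop closed under roots.

Let $\F$ be the free automorphic Akivis $\Lambda$-algebra of length at most $n$ on $X$. It is graded, so $\gr(\exp\F)=\F$. The homomorphism $\psi\colon P\to\exp\F$ that fixes $X$ respects the filtrations, by minimality. We obtain algebra homomorphisms
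\[
\F\longrightarrow\gr P\xrightarrow{\ \gr\psi\ }\F .
\]
The first is surjective and the composite is the identity. Hence $\gr\psi$ is bijective. The filtrations are finite, so $\psi$ is an isomorphism.

It follows that the elements $x+y$, $rx$ ($r\in\Lambda$), $[x,y]$ and $\{x,y,z\}$ of $\F$ are words in the loop operations and roots. By functoriality the same words recover the operations of any algebra $T$ from $\exp T$. So $\exp$ is injective on objects. Loop homomorphisms preserve unique roots, so $\exp$ is fully faithful. Finally, every loop of $\mathcal V$ is the quotient of some $\exp\F$ by a congruence. That congruence respects the algebra operations, so the quotient is $\exp(\F/J)$ for an ideal $J$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Uniquely divisible, centrally nilpotent automorphic loops correspond to automorphic Akivis $\Q$-algebras of finite length.
\item Let $p\geq5$ be prime. Automorphic loops of order $p^r$ and length less than $p$ correspond to automorphic Akivis rings of order $p^r$ and length less than $p$. These loops include all automorphic loops of order $p^r$ that are centrally nilpotent of class $c<p/2$.
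\end{enumerate}
\end{corollary}

\begin{proof}
If $\gamma_1\supseteq\gamma_2\supseteq\cdots$ is the lower central series, then $Q_m:=\gamma_{1+\lceil\log_3m\rceil}$ is a filtration. Conversely, a filtration is a central series. So central nilpotency is equivalent to finite length, and (1) follows.

A loop of order $p^r$ and finite length has $p$-power exponent, so it is uniquely divisible by all other primes. The correspondence in (2) is therefore Theorem~\ref{thm:C} with $n=p-1$.

Let $Q$ have order $p^r$ and class $c$, and take its smallest filtration. Then $\gr Q$ is an algebra over $\Z[1/6]$. By Lemma~\ref{lem:left}, its component of degree $m$ is spanned by left-normed monomials with at least $(m-1)/2$ operations. For $m\geq2c$ these are represented by elements of $\gamma_{c+1}=1$. So $Q_{2c}=Q_{2c+1}=\cdots=1$, and $Q$ has length less than $2c$.
\end{proof}

\begin{remark}
The bound on the length in (2) cannot be raised, even for groups. Under a correspondence that preserves powers and subobjects, the solutions of $x^p=1$ form a subloop. The wreath product $C_p\wr C_p$ has length $p$ and is generated by elements of order $p$, but its exponent is $p^2$.
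\end{remark}

\section{Automorphic Lie loops}\label{sec:global}

The tangent algebra of a Lie loop is that of its Taylor expansion at the unit. We use the following facts about a connected symmetric space with a base point \cite{Lo69}.
\begin{itemize}
\item The space is analytic, and its automorphisms form a transitive Lie group $G$. The stabilizer $H$ of the base point acts faithfully on the tangent space $T$.
\item The symmetry at the base point splits the Lie algebra of $G$ as $\h\oplus T$. The map $a\mapsto e^aH$ gives \emph{normal coordinates}.
\item Pointed morphisms are analytic, are linear in normal coordinates, and are determined by their differentials. If the domain is simply connected, every homomorphism of the tangent Lie triple systems is such a differential.
\end{itemize}

Whenever $G$ is a Lie group with Lie algebra $\h\oplus T$ as in (\ref{eq:g}), define an analytic map $\Phi\colon G\to\operatorname{End}(T)$ by
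\[
\Phi(g)b:=\text{the $T$-component of }\Ad_{g^{-1}}(b-D_b).
\]
On $T$ we have $(\ad_\g a)^2=K_a$, and $[a,D_b]_\g=D_a(b)$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(e^a)=\phi(a),\qquad\Phi(gh)=h^{-1}\Phi(g)\quad(a\in T,\ h\in H).
\end{equation}

\subsection{From loops to algebras}

\begin{proposition}\label{prop:nec}
Let $Q$ be an automorphic Lie loop with tangent algebra $T$. Then $Q$ is a symmetric space with Lie triple system $(T,\langle\,,\,,\,\rangle)$. Its product is analytic, normal coordinates are canonical, and $\phi(a)$ is invertible for all $a\in T$.
\end{proposition}

\begin{proof}
The inversion $J$ is an antiautomorphism of $Q$ \cite{JKNV11}. It normalizes $\Mlt(Q)$ and centralizes $\Inn(Q)$. Hence the involutions $s_{g(1)}:=gJg^{-1}$, $g\in\Mlt(Q)$, are well defined and are permuted by $\Mlt(Q)$ and by $J$. (This is the core of $Q$ in the sense of \cite[Section~3]{KKPV16}.) The differential of $s_x$ at $x$ is $-1$. So $Q$ is a symmetric space whose automorphism group $G$ contains $\Mlt(Q)$. Since $s_x(1)=xx$, normal coordinates are canonical.

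Let $a\mapsto a+E_a$, with $E_a\in\h$, be the differential at $1$ of the smooth map $x\mapsto L_x\in G$. In normal coordinates the vector field of $a\in T$ has no linear term, and that of $E_a$ is linear. So $E_a(b)$ is the bilinear term of the product. This term is skew because $xx=2x$, and therefore $E_a=D_a$. From $JL_xJ=R_{x^{-1}}$ we see that $y\mapsto R_y$ has differential $b\mapsto b-D_b$.

The inner mapping $\theta=R_y^{-1}L_x^{-1}R_yL_x$ satisfies $x(\theta(z)y)=(xz)y$. Taking the term bilinear in $x,y$ gives $[a+D_a,b-D_b]_\g=\delta_{a,b}$. As $D_a(b)+D_b(a)=0$, this says $[a,b]_\g=\delta_{a,b}+[D_a,D_b]$. So (\ref{eq:g}) holds, and the Lie triple system is $\langle\,,\,,\,\rangle$.

Let $g\in G$ and $x=g(1)$. Differentiating $g^{-1}R_yg(1)=g^{-1}L_x(y)$ at $y=1$ shows that $\Phi(g)$ is the differential of $g^{-1}L_x\in H$. Thus $\Phi(g)$ is invertible, and by (\ref{eq:Phi}) so is $\phi(a)$. Identifying $H$ with its image in $GL(T)$, we have $L_{g(1)}=g\Phi(g)$, which shows that the product is analytic.
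\end{proof}

\subsection{From algebras to loops}
The exponential map of a symmetric space need not be surjective. So the main point below is to pass from the invertibility of $\phi$ to that of $\Phi$.

\begin{proposition}\label{prop:suff}
Let $T$ be a finite-dimensional real automorphic Akivis algebra with $\phi(a)$ invertible for all $a\in T$. Then $T$ is the tangent algebra of a simply connected automorphic Lie loop.
\end{proposition}

\begin{proof}
Let $G$ be the simply connected group with Lie algebra $\g=\Der(T)\oplus T$, with the bracket (\ref{eq:g}) and the involution $\sigma$. Let $H$ be the identity component of the fixed group of $\sigma$. Then $Q:=G/H$ is simply connected.

For small $a$ the series $\log\phi(a)$ converges. As in Lemma~\ref{lem:phi}, it is $D_a$ plus a combination of the $N_a^iD_a^j$ with $i\geq1$, so it is a derivation. By (\ref{eq:Phi}), $\Phi(g)$ preserves both products for $g$ near $1$. By analyticity it does so for every $g$.

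By Lemma~\ref{lem:trace} and analyticity, $\det\phi(a)=F(a+I)$ for an analytic function $F$ on $T/I$. By hypothesis $F$ has no zeros. The same lemma shows that $\theta+a\mapsto\tr\theta$ is a character of $\g$, which integrates to a character $\chi\colon G\to\mathbb R^\times$.

Next, $\g$ acts on $T/I$ by the affine maps $x+I\mapsto\theta(x)+a+I$. This is an action because $[a,b]_\g$ maps $T$ into $I$. Integrate it to $G$, and let $\pi(g)$ be the image of the origin under $g$. For $g=e^ah$ we have $\pi(g)=a+I$ and $\chi(g)=\det(h|_T)$. So by (\ref{eq:Phi})
\[
\det\Phi(g)=\chi(g)^{-1}F(\pi(g))
\]
near $1$, and hence on all of $G$. Therefore $\Phi$ takes values in $\Aut(T)$. Since $G$ is connected, it takes values in the identity component $\Aut(T)^0$.

The kernel of the surjection $H\to\Aut(T)^0$ is discrete and acts trivially on $\g$, so it is central in $G$. Dividing by it, we may assume that $H=\Aut(T)^0$. By (\ref{eq:Phi}),
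\[
\ell(gH):=g\,\Phi(g),\qquad r(gH):=g\,\Phi(\sigma(g))
\]
are well-defined analytic maps $Q\to G$. They satisfy $\ell(e^aH)=e^a\phi(a)$ and $r(e^aH)=e^a\phi(-a)$.

By Proposition~\ref{prop:exchange}, applied in every degree, the analytic maps $(x,y)\mapsto\ell(x)y$ and $(x,y)\mapsto r(y)x$ have the same Taylor series at $(H,H)$. So they coincide. Their common value is a product on $Q$ with unit $H$ and with translations $\ell(x)$ and $r(y)$. This makes $Q$ a Lie loop. Its Taylor series is $\BCH$, so its tangent algebra is $T$.

Inner mappings are given by elements $h\in H$. From $\Ad_h(b-D_b)=hb-D_{hb}$ we get $\Phi(hg)=\Phi(g)h^{-1}$, and so $\ell(hx)=h\ell(x)h^{-1}$. This means that $h$ is an automorphism of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For any finite-dimensional real $T$ the series $a\circ\phi(a)b$ converges near the origin, and so defines a local analytic automorphic loop. Propositions~\ref{prop:nec} and \ref{prop:suff} give the criterion for global integrability.

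A homomorphism of automorphic Lie loops is a morphism of symmetric spaces, so it is determined by its differential. Conversely, let $Q$ be simply connected and let $f\colon T\to\widetilde T$ be a homomorphism to the tangent algebra of $\widetilde Q$. It preserves $\langle\,,\,,\,\rangle$, so it integrates to a morphism $\hat f\colon Q\to\widetilde Q$ of symmetric spaces, equal to $f$ in normal coordinates. By Theorem~\ref{thm:rigid}, the analytic maps $\hat f(xy)$ and $\hat f(x)\hat f(y)$ have the same Taylor series at $(1,1)$. Hence they are equal.
\end{proof}

\begin{remark}
The obstruction already occurs in dimension two. In the real algebra $T_\lambda$ of (\ref{eq:test}) we have $\det\phi(se+\xi f)=p(s)$. This function has no real zero if and only if $\kappa^2\geq\frac14$. So $T_\lambda$ is the tangent algebra of an automorphic Lie loop exactly when $\lambda\geq0$. The boundary case $\lambda=0$ is the affine group of the line.
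\end{remark}

\begin{thebibliography}{99}

\bibitem{BP56} R.~H. Bruck and L.~J. Paige, \emph{Loops whose inner mappings are automorphisms}, Ann. of Math. (2) \textbf{63} (1956), 308--323.

\bibitem{Gl64} G. Glauberman, \emph{On loops of odd order}, J. Algebra \textbf{1} (1964), 374--396.

\bibitem{GP18} A. Grishkov and J.~M. P\'erez-Izquierdo, \emph{Lie's correspondence for commutative automorphic formal loops}, Linear Algebra Appl. \textbf{544} (2018), 460--501. Statement numbers refer to arXiv:1612.03624.

\bibitem{JKV11} P. Jedli\v{c}ka, M. Kinyon and P. Vojt\v{e}chovsk\'y, \emph{The structure of commutative automorphic loops}, Trans. Amer. Math. Soc. \textbf{363} (2011), 365--384.

\bibitem{JKNV11} K.~W. Johnson, M.~K. Kinyon, G.~P. Nagy and P. Vojt\v{e}chovsk\'y, \emph{Searching for small simple automorphic loops}, LMS J. Comput. Math. \textbf{14} (2011), 200--213.

\bibitem{Kh98} E.~I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

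\bibitem{Ki75} M. Kikkawa, \emph{Geometry of homogeneous Lie loops}, Hiroshima Math. J. \textbf{5} (1975), 141--179.

\bibitem{KKPV16} M.~K. Kinyon, K. Kunen, J.~D. Phillips and P. Vojt\v{e}chovsk\'y, \emph{The structure of automorphic loops}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8901--8927.

\bibitem{La54} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{Lo69} O. Loos, \emph{Symmetric spaces I: General theory}, Benjamin, New York, 1969.

\bibitem{MS87} P.~O. Mikheev and L.~V. Sabinin, \emph{Infinitesimal theory of local analytic loops}, Dokl. Akad. Nauk SSSR \textbf{297} (1987), 801--804.

\bibitem{Mo06} J. Mostovoy, \emph{On the notion of lower central series for loops}, arXiv:math/0410515.

\bibitem{MP10} J. Mostovoy and J.~M. P\'erez-Izquierdo, \emph{Formal multiplications, bialgebras of distributions and nonassociative Lie theory}, Transform. Groups \textbf{15} (2010), 625--653.

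\bibitem{MPS14} J. Mostovoy, J.~M. P\'erez-Izquierdo and I.~P. Shestakov, \emph{Nilpotent Sabinin algebras}, J. Algebra \textbf{419} (2014), 95--123.

\bibitem{NS02} P.~T. Nagy and K. Strambach, \emph{Loops in group theory and Lie theory}, de Gruyter, Berlin, 2002.

\bibitem{Vo15} P. Vojt\v{e}chovsk\'y, \emph{Three lectures on automorphic loops}, arXiv:1509.05469.

\end{thebibliography}
\end{document}
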